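# A short proof of the Ehrhart formula and magic positivity for generalized parking-function polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hill, Luo, Trinh and Vindas-Meléndez computed the Ehrhart polynomial of the parking-function polytope $\mathfrak X_n(a,b)$ and proved that it is magic positive unless $(n,a,b)=(2,1,1)$. We give a short elementary proof, starting from the definition of the polytope. The formula follows from two applications of inclusion–exclusion, and positivity rests on a one-step recurrence. We also recover their slice theorem and their Ehrhart formula for arbitrary parameter vectors.

## 1. Introduction

Let $\mathbf b\in\mathbb Z_{>0}^n$ and $S_i=b_1+\dots+b_i$. A *$\mathbf b$-parking function* is a vector in $\mathbb Z_{>0}^n$ whose $i$th smallest entry is at most $S_i$ for every $i$. The convex hull of these vectors is $\mathfrak X_n(\mathbf b)$, and we write $\mathfrak X_n(a,b)=\mathfrak X_n(a,b,\dots,b)$. A lattice polytope of dimension $m$ is *magic positive* if its Ehrhart polynomial is a nonnegative combination of the polynomials $t^i(t+1)^{m-i}$, $0\le i\le m$.

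**Theorem 1** ([HLTV, Theorems 6.4 and 7.2]). *Let $n,a,b$ be positive integers.*

*(a) The Ehrhart polynomial of $\mathfrak X_n(a,b)$ is*
$$
E(t)=n!\,(bt)^n\,[z^n]\ \sqrt{1-z}\,\exp\!\left(\Big(n-\frac12+\frac{a-1}{b}\Big)z+\frac{z-z^2/4}{bt}\right).\tag{1}
$$

*(b) The polytope $\mathfrak X_n(a,b)$ is magic positive if and only if $(n,a,b)\ne(2,1,1)$.*

### Previous work

For $b=1$, part (a) is due to Behrend [Be] and part (b) to Liu and Zhang [LZ]. Hill, Luo, Trinh and Vindas-Meléndez [HLTV] extended both arguments to all $b$. Theirs is the only proof of the full theorem that I know.

Avila, Ferroni and Morales [AFM] proved magic positivity for Minkowski sums of coordinate simplices with sufficiently large coefficients. Thawinrak [Th, Corollary 1.3] recently proved it for all such sums that include the unit cube as a summand. That much more general result covers $a\ge2$, but not $a=1$.

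The known proof of (a) uses a Minkowski decomposition, Postnikov's lattice-point formula [Po], generating functions for four families of graphs in terms of the tree function, and Lagrange inversion. The known proof of (b) applies Lagrange inversion again to return to the tree function. It then estimates the coefficients of several auxiliary series ([LZ, Lemmas 3.3 and 3.4] and [HLTV, Lemma 7.8]) and propagates these estimates by integrating in a parameter.

### What is new

The theorems are known. The contribution is a simpler proof, with three steps that to my knowledge are new.

1. We prove the required form of Postnikov's formula by a union–intersection identity that reduces it to transposing a Ferrers diagram (§3). No polyhedral subdivision is needed.
2. We obtain (1) directly by inclusion–exclusion over cycles (§4). No trees or unicyclic graphs are enumerated.
3. We replace the auxiliary series and the integration argument by Lemma 3 and two short boundary cases (§5).

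The tree function and Lagrange inversion do not appear. We assume no result from the papers above, and use three textbook facts.

- **Hall's theorem.** A finite family of sets has distinct representatives if and only if, for every $k$, any $k$ of the sets together contain at least $k$ elements.
- **The exponential formula** [St, §5.1]. The sum of $\prod_{B\in\pi}\gamma_{|B|}$ over all set partitions $\pi$ of $[n]$ is $n!\,[z^n]\exp\big(\sum_{k\ge1}\gamma_kz^k/k!\big)$.
- **Ehrhart–Macdonald reciprocity** [BR, Theorem 4.1]. An $n$-dimensional lattice polytope in $\mathbb R^n$ with Ehrhart polynomial $E$ has $(-1)^nE(-1)$ interior lattice points.

Reciprocity is used for one coefficient only, and the remark in §5 shows how to avoid it.

Throughout, $\mathbb N=\{0,1,2,\dots\}$, $[n]=\{1,\dots,n\}$, $\mathbf 1=(1,\dots,1)$ and $x(I)=\sum_{i\in I}x_i$.

## 2. The inequalities

Let $\Sigma_k$ be the sum of the last $k$ terms of $S_1,\dots,S_n$. The following description is due to Bayer et al. (see [HLTV, §2.1]):
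$$
\mathfrak X_n(\mathbf b)=\{x\in\mathbb R_{\ge1}^n:\ x(I)\le\Sigma_{|I|}\text{ for all }I\subseteq[n]\}.\tag{2}
$$
Here is the standard greedy proof. Parking functions satisfy these inequalities. Conversely, suppose that $x$ satisfies them, and let $c_1\ge\dots\ge c_k>0\ge c_{k+1},\dots,c_n$. Summation by parts gives
$$c\cdot x\le c\cdot(S_n,\dots,S_{n-k+1},1,\dots,1),$$
and the last vector is a parking function. By symmetry, no linear functional separates $x$ from the parking functions. This proves (2).

Define integers $w_1,\dots,w_n$ by the unitriangular system
$$
S_i-1=\sum_{k=1}^{i}\binom{i-1}{k-1}w_k\qquad(1\le i\le n).\tag{3}
$$
The right side is the sum of $w_{|A|}$ over the sets $A\subseteq[n]$ with $\max A=i$. Summing over the last $|I|$ values of $i$ and using symmetry gives $\Sigma_{|I|}-|I|=\sum_{A\cap I\ne\emptyset}w_{|A|}$. Hence, for every positive integer $t$,
$$
t\,(\mathfrak X_n(\mathbf b)-\mathbf 1)=\Big\{x\in\mathbb R^n_{\ge0}:\ x(I)\le\sum_{A\cap I\ne\emptyset}t\,w_{|A|}\ \text{ for all }I\subseteq[n]\Big\}.\tag{4}
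$$
For $\mathbf b=(a,b,\dots,b)$ we have $w=(a-1,b,0,\dots,0)$.

## 3. Duality

For a list $\mathcal A=(A_1,\dots,A_m)$ of subsets of $[n]$, put
$$
\begin{aligned}
X(\mathcal A)&=\{x\in\mathbb N^n:\ x(I)\le\#\{j:A_j\cap I\neq\emptyset\}\text{ for all }I\subseteq[n]\},\\
Y(\mathcal A)&=\{y\in\mathbb N^m:\ y(J)\le|\textstyle\bigcup_{j\in J}A_j|\text{ for all }J\subseteq[m]\}.
\end{aligned}
$$
Transposing the incidence relation $i\in A_j$ exchanges $X$ and $Y$. Hall's theorem, applied with $i$ repeated $x_i$ times or with $A_j$ repeated $y_j$ times, gives two descriptions.

- A vector $x$ lies in $X$ if and only if we can select at most one element from each $A_j$ so that each $i$ is selected $x_i$ times.
- A vector $y$ lies in $Y$ if and only if there are disjoint sets $R_j\subseteq A_j$ with $|R_j|=y_j$.

The next lemma is a form of [Po, Theorem 11.3].

**Lemma 2.** $|X(\mathcal A)|=|Y(\mathcal A)|$.

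*Proof.* Suppose that two members, say $A=A_1$ and $B=A_2$, are incomparable, and let $C=A\cup B$. We display only the first two members of each list. We claim that both $Z=X$ and $Z=Y$ satisfy
$$
Z(A,C)\cap Z(C,B)=Z(A,B),\qquad Z(A,C)\cup Z(C,B)=Z(C,C).
$$
The first identity holds because each defining upper bound for $(A,B)$ is the minimum of the corresponding bounds for $(A,C)$ and $(C,B)$. In the second identity, only $\supseteq$ needs proof.

- Let $x\in X(C,C)$. The element selected from the first $C$, if there is one, lies in $A$ or in $B$. So $x$ lies in $X(A,C)$ or in $X(B,C)=X(C,B)$.
- Let $y\in Y(C,C)$. The set $R=R_1\cup R_2\subseteq A\cup B$ has $y_1+y_2$ elements, so $|R\cap A|\ge y_1$ or $|R\cap B|\ge y_2$. Splitting $R$ accordingly shows that $y$ lies in $Y(A,C)$ or in $Y(C,B)$.

Thus both counts satisfy
$$|Z(A,B)|=|Z(A,C)|+|Z(C,B)|-|Z(C,C)|.$$
Each list on the right has a larger value of $\sum_j|A_j|$, and this sum is at most $mn$. By downward induction it suffices to treat nested lists.

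After relabelling, a nested list has $A_j=[\lambda_j]$ with $\lambda_1\le\dots\le\lambda_m$. Then $Y$ is defined by $y_1+\dots+y_j\le\lambda_j$ for all $j$. Reading these partial sums as row lengths, we see that $|Y|$ counts the Ferrers diagrams contained in the diagram $\lambda$. Likewise, $|X|$ counts those contained in its transpose. These numbers are equal. ∎

## 4. Proof of Theorem 1(a)

Fix a positive integer $t$ and put $d=bt$. Let $G$ be the multigraph on $[n]$ with $(a-1)t$ loops at each vertex and $d$ edges between each pair of vertices. Loops and pairs of distinct parallel edges count as cycles. Let $\mathcal A$ list the endpoint sets of the edges of $G$. By (4) and Lemma 2,
$$E(t)=|X(\mathcal A)|=|Y(\mathcal A)|.$$

**From multisets to subgraphs.** As in [Be], we read an element of $Y(\mathcal A)$ as a multiset of edges that can be assigned distinct endpoints. Each component of the resulting graph on $[n]$ has at most as many edges as vertices. So it is a tree, a tree with one edge taken twice, or a unicyclic subgraph of $G$. Conversely, each of these admits an assignment: direct the edges towards a root, or towards and around the cycle or repeated edge, and assign each edge its tail.

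A tree on $k$ vertices can be left alone or have one of its $k-1$ edges taken twice. Trade these $k$ possibilities for the $k$ choices of a root. Then *$E(t)$ counts the spanning subgraphs of $G$ in which every component is a rooted tree or is unicyclic.*

**From subgraphs to independent choices.** Let each vertex either stay put or leave along one of its edges, with each loop counted once. Every vertex has
$$N=1+(a-1)t+(n-1)d$$
options. Call the outcome a *configuration*.

Fix an orientation of every cycle of $G$ of length at least $2$. Call a directed cycle *bad* if it is the reverse of one of these, or if it goes back and forth along a single non-loop edge. The subgraphs above correspond bijectively to the configurations without bad cycles: roots stay put, cycles follow their fixed orientations, and all other vertices move towards the root or cycle of their component.

**Inclusion–exclusion.** We now argue as in the combinatorial proof of the matrix-tree theorem (see [Ze]). The number of bad cycles with a given vertex set of size $k$ is
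$$
\beta_2=\binom d2+d=\frac{d^2+d}{2},\qquad \beta_k=\frac{(k-1)!\,d^k}{2}\quad(k\ge3).
$$
The directed cycles of a configuration are vertex-disjoint. Prescribing a set of disjoint bad cycles leaves every other vertex all of its $N$ options. Inclusion–exclusion therefore gives $E(t)=\sum_\pi\prod_{B\in\pi}\gamma_{|B|}$, summed over the set partitions of $[n]$, where $\gamma_1=N$ and $\gamma_k=-\beta_k$ for $k\ge2$. By the exponential formula,
$$
E(t)=n!\,[z^n]\exp\Big(Nz-\frac{dz^2}{4}-\sum_{k\ge2}\frac{(dz)^k}{2k}\Big).
$$
Replace $z$ by $z/d$ and use
$$
\exp\Big(-\sum_{k\ge2}\frac{z^k}{2k}\Big)=\sqrt{1-z}\;e^{z/2}.\tag{5}
$$
This gives (1), whose right side is a polynomial in $t$. ∎

To obtain the double sum stated in [HLTV], take $z^{j-2i}$ from the square root in (1), $z^{2i}$ from $e^{-z^2/(4bt)}$, and $z^{n-j}$ from the remaining exponential. With $(-1)!!=1$ and $(-3)!!=-1$, this reads
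$$
E(t)=\frac{n!}{2^n}\sum_{0\le 2i\le j\le n}\frac{(-1)^{i+1}(2j-4i-3)!!}{(n-j)!\,(j-2i)!\,i!}\,(bt)^{j-i}\big((2bn-b+2a-2)t+2\big)^{n-j}.
$$

## 5. Proof of Theorem 1(b)

**Lemma 3.** *If $k,r\in\mathbb N$ and $u\ge k+r/3$, then $[z^k]\,(1-z)(1-z/4)^re^{uz}\ge0$.*

*Proof.* The case $k=0$ is trivial, so let $k\ge1$. We use induction on $r$. For $r=0$ the coefficient is $u^{k-1}(u-k)/k!\ge0$. Write $F_r=(1-z/4)^re^{uz}$. For $r\ge1$,
$$
k\,[z^k](1-z)F_r=[z^{k-1}](F_r'-kF_r)
=\frac{u-k}{4}\,[z^{k-1}](1-z)F_{r-1}+\frac{3(u-k)-r}{4}\,[z^{k-1}]F_{r-1}.
$$
By induction, the coefficients of $(1-z)F_{r-1}$ up to degree $k-1$ are nonnegative. So is their sum, which is $[z^{k-1}]F_{r-1}$. Both terms on the right are therefore nonnegative. ∎

(The threshold $k+r/3$ was suggested by the barrier method of [BSS].)

We turn to the theorem. If $n=1$, then either $a=1$ and the polytope is a point, or $a\ge2$ and $E(t)=(t+1)+(a-2)t$. Both are magic positive.

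Let $n\ge2$. The polytope contains $\mathbf 1$ and every $\mathbf 1+e_j$, so it has dimension $n$. Write $E(t)=\sum_i\mu_it^i(t+1)^{n-i}$. Fix $i$, and put
$$r=n-i,\qquad u=n+\frac{a-2}{b}.$$
We extract $\mu_i$ by a change of variable, as in [LZ] and [HLTV]. If $1/t=s-1$, then $\mu_i$ is the coefficient of $s^r$ in $E(t)/t^n$. The exponent in (1) becomes
$$\Big(u-\frac12\Big)z+\frac{z^2}{4b}+s\,\frac{z(1-z/4)}{b}.$$
Taking the coefficient of $s^r$ and using (5), we get
$$
\mu_i=\frac{n!\,b^i}{r!}\,[z^i]\,Q(z)H(z),\tag{6}
$$
where
$$
Q(z)=(1-z)\Big(1-\frac z4\Big)^re^{uz},\qquad H(z)=\exp\Big(\frac{z^2}{4b}+\sum_{k\ge2}\frac{z^k}{2k}\Big).
$$
The coefficients of $H$ are visibly nonnegative. The following three cases are exhaustive.

**Case 1: $a\ge2$ or $rb\ge2$.** Here
$$u-i-\frac r3=\frac{2r}{3}+\frac{a-2}{b}\ge0.$$
By Lemma 3, the coefficients of $Q$ up to degree $i$ are nonnegative. Hence $\mu_i\ge0$.

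**Case 2: $a=1$ and $r=0$.** By reciprocity, $\mu_n=(-1)^nE(-1)$ counts interior lattice points. Hence $\mu_n\ge0$.

**Case 3: $a=b=r=1$.** Here $u=i=n-1$ and $H=1+z^2/2+\cdots$. The coefficients of $Q$ are $q_k=p_k-p_{k-1}/4$, where $p_{-1}=0$ and
$$p_k=[z^k](1-z)e^{iz}=\frac{i^{k-1}(i-k)}{k!}.$$
For $1\le k<i$ we have
$$\frac{p_{k-1}}{p_k}=\frac ki\cdot\frac{i-k+1}{i-k}\le2.$$
So $q_k\ge p_k/2>0$ for $0\le k<i$, while $q_i=-p_{i-1}/4$.

If $n\ge3$, then $i\ge2$ and $p_{i-2}/p_{i-1}=2(i-1)/i\ge1$. Therefore
$$
[z^i]\,QH\ \ge\ q_i+\tfrac12q_{i-2}\ \ge\ \tfrac14(p_{i-2}-p_{i-1})\ \ge\ 0.
$$
If $n=2$, then (6) gives $\mu_1=2q_1=-\tfrac12$.

Thus a negative coefficient occurs exactly when $(n,a,b)=(2,1,1)$. ∎

**Remark (Case 2 without reciprocity).** Put $\delta=1/b$, so that $u=n-\delta$, and let $F=e^{uz}H$. Then $F'=(u+\Lambda)F$, where $\Lambda=\frac12\big((1+\delta)z+z^2+z^3+\cdots\big)$. Using $k[z^k]F=[z^{k-1}]F'$ for $k=n$ and then for $k=n-1$, we get
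$$
n\,[z^n](1-z)F=[z^{n-1}](\Lambda-\delta)F=[z^{n-1}]\Big(\Lambda-\frac{\delta z(u+\Lambda)}{n-1}\Big)F.
$$
For $n\ge3$, the series in large parentheses has nonnegative coefficients. Indeed, $\delta u/(n-1)\le\delta(3-\delta)/2\le(1+\delta)/2$, and the coefficients of $\Lambda$ in positive degree lie in $[\frac12,1]$. For $n=2$, (6) gives $\mu_2=(b-1)(b-2)/2\ge0$.

## 6. Arbitrary parameter vectors

This section is not needed for Theorem 1. It derives the other two principal results of [HLTV] from §§2–3. The slicing and interpolation argument is theirs, written in terms of the partial sums $S_i$, with Lemma 2 in place of Postnikov's theorem. A formula equivalent to (7) was obtained independently by Liu and Thawinrak [LT, Corollary 7.6].

Let $\mathcal D(n)=Y(\mathcal A)$, where $\mathcal A$ lists each nonempty subset of $[n]$ once. Set $S_0=0$.

**Theorem 4** ([HLTV, Theorems 3.5 and 5.9]). *Let $\mathbf b\in\mathbb Z_{>0}^n$.*

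*(a) Let $n\ge2$, and let $h$ be an integer with $S_{\ell-1}<h\le S_\ell$. The slice $x_n=h$ of $\mathfrak X_n(\mathbf b)$ is $\mathfrak X_{n-1}(\mathbf b')$, where the sequence $S'$ of partial sums of $\mathbf b'$ is obtained from $S_1,\dots,S_n$ as follows. If $\ell=1$, delete $S_1$. Otherwise replace the two terms $S_{\ell-1},S_\ell$ by the single term $S_{\ell-1}+S_\ell-h$.*

*(b) With $w$ defined by (3), the Ehrhart polynomial of $\mathfrak X_n(\mathbf b)$ is*
$$
\sum_{\alpha\in\mathcal D(n)}\ \prod_{\emptyset\ne A\subseteq[n]}\binom{t\,w_{|A|}+\alpha_A-1}{\alpha_A},\tag{7}
$$
*where each binomial coefficient is read as a polynomial in its upper argument.*

*Proof.* (a) By (2), the slice is defined by $x_i\ge1$ and by $x(I)\le\min(\Sigma_k,\Sigma_{k+1}-h)$ for $I\subseteq[n-1]$ with $|I|=k$. Since $\Sigma_{k+1}-\Sigma_k=S_{n-k}$, this minimum is $\Sigma_k$ for $k\le n-\ell$ and $\Sigma_{k+1}-h$ otherwise. In both cases it is the sum of the last $k$ terms of $S'$. The sequence $S'$ is positive and strictly increasing, so (2) identifies the slice.

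(b) By (4), dilation by $t$ amounts, up to a lattice translation, to replacing $S_i$ by $1+t(S_i-1)$ and $w$ by $tw$. So we may take $t=1$. Let $L(S_1,\dots,S_n)$ be the number of lattice points. Then $L(S_1)=S_1$, and part (a) gives
$$
L(S_1,\dots,S_n)=S_1L(S_2,\dots,S_n)+\sum_{\ell=2}^n\ \sum_{s=S_{\ell-1}}^{S_\ell-1}L(S_1,\dots,S_{\ell-2},s,S_{\ell+1},\dots,S_n).
$$
The sum of a polynomial over an integer interval is a polynomial in the endpoints. By induction, $L$ is a polynomial in the $S_i$, and hence in $w$. So is (7). By (3), every $w\in\mathbb Z_{>0}^n$ comes from some $\mathbf b\in\mathbb Z_{>0}^n$, so it suffices to compare the two polynomials at these points.

For such $w$, let $\mathcal A$ list each nonempty $A\subseteq[n]$ exactly $w_{|A|}$ times. By (4) and Lemma 2, $L=|Y(\mathcal A)|$. Given $y$, let $\alpha_A$ be the sum of its entries over the copies of $A$. Then $y\in Y(\mathcal A)$ if and only if $\alpha\in\mathcal D(n)$. Exactly $\prod_A\binom{w_{|A|}+\alpha_A-1}{\alpha_A}$ vectors $y$ give each $\alpha$, which proves (7). ∎

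Magic positivity for arbitrary $\mathbf b$ with $n\ge3$ is conjectured in [HLTV] and is not addressed here.
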